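\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\bs}{\mathbf{s}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PoS}{\mathrm{PoS}}
\newcommand{\framedtext}[1]{\par\medskip\noindent
  \fbox{\parbox{0.96\textwidth}{#1}}\par\medskip}

\title{\bf A short proof that weighted congestion games with polynomial
latencies have $d$-approximate potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caragiannis and Fanelli proved that weighted congestion games with polynomial
latencies of maximum degree $d$ have $d$-approximate potential functions, and
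that their $(d+\delta)$-approximate price of stability is at most
$(d+1)/(d+\delta)$ for $\delta\in[0,1]$. The known proofs expand the increments
of the potential and compare binomial coefficients.

We derive both results from a one-line inequality: if two groups of players
share a resource, then the harm that one does to the other is at most $d$ times
the harm it receives. Reading this inequality in both directions gives the upper
and the lower estimate that the potential argument needs. We also correct one
clause of the original theorem, and observe that the proof works for a class of
non-polynomial latencies.
\end{abstract}

\section{Introduction}\label{sec:intro}

When the players of a congestion game have different weights, selfish moves may
cycle forever, and there may be no pure Nash equilibrium. Stability returns if
players move only when they can cut their cost by a large enough factor. For
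polynomial latencies of maximum degree $d$, a theorem of Caragiannis and
Fanelli~\cite{CF} says that a factor of $d$ suffices, and that one of the
resulting approximate equilibria is almost socially optimal.

The purpose of this note is to give a simpler proof of that theorem. We first
fix the model, for which we keep the notation of~\cite{CF}, and the two
questions that the theorem answers. We then review the existing proofs and
explain how ours differs.

\bigskip
\noindent{\bf Weighted congestion games.} We work in the following setting.

\framedtext{A game has a finite set $N$ of \emph{players} and a finite set $E$
of \emph{resources}. Player $i$ has a \emph{weight} $w_i>0$ and a non-empty
family $S_i$ of \emph{strategies}, which are non-empty subsets of $E$. Write
$w(P)=\sum_{j\in P}w_j$ for $P\subseteq N$. When the players in $P$ use resource
$e$, its \emph{latency} is
\[
\ell_e(P)=a_e\,w(P)^{k_e},
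\]
where $a_e>0$ and $k_e$ is a positive integer. We put $d=\max_e k_e$. A
\emph{state} $\bs$ assigns a strategy $\bs(i)\in S_i$ to each player, and
$L_e(\bs)$ is the set of users of $e$ in $\bs$. The \emph{cost} of player $i$
and the \emph{social cost} are
\[
c_i(\bs)=\sum_{e\in\bs(i)}\ell_e(L_e(\bs)),\qquad
C(\bs)=\sum_{i\in N}w_ic_i(\bs)=\sum_{e\in E}a_e\,w(L_e(\bs))^{k_e+1}.
\]
Given $\tau>0$, the game is \emph{$\tau$-congested} if
$w(L_e(\bs)\setminus\{i\})\ge\tau k_ew_i$ for all $\bs$, $e$ and
$i\in L_e(\bs)$.}

\bigskip
\noindent{\bf Equilibria, potential functions, and the price of stability.}
Let $\alpha\ge1$. A change of strategy by player $i$ alone, leading from $\bs$
to $\bs'$, is an \emph{$\alpha$-improvement move} if
$\alpha c_i(\bs')<c_i(\bs)$. A state with no such move is an
\emph{$\alpha$-approximate pure Nash equilibrium}. A function on states is an
\emph{$\alpha$-approximate potential} if every $\alpha$-improvement move
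strictly lowers it. It is then also an $\alpha'$-approximate potential for all
$\alpha'\ge\alpha$. Since there are finitely many states, its existence forces
every maximal sequence of $\alpha$-improvement moves to end in an
$\alpha$-approximate equilibrium. The \emph{$\alpha$-approximate price of
stability} $\PoS_\alpha$ is the least social cost of such an equilibrium,
divided by $\min_{\bs}C(\bs)$.

\bigskip
\noindent{\bf Problem statements.} The two questions are these.

\framedtext{\begin{enumerate}[(I)]
\item {\sc Convergence.} For which $\alpha$ does every game of maximum degree
$d$ have an $\alpha$-approximate potential?
\item {\sc Efficiency.} For these $\alpha$, how large can $\PoS_\alpha$ be?
\end{enumerate}}

\bigskip
\noindent{\bf Related work.}
Exact potentials exist for unweighted players~\cite{R73} and, up to scaling each
player's cost by her weight, for linear latencies~\cite{FKS05}. Quadratic
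latencies can already rule out pure equilibria~\cite{GMV05}. Approximate
potentials were used by Chen and Roughgarden~\cite{CR09} in weighted network
design. For problem~(I), the factor $d!$ of Caragiannis et al.~\cite{CFGS15} was
lowered to $d+1$ by Hansknecht et al.~\cite{HKS14}. Christodoulou et
al.~\cite{CGGS19} obtained bounds for both problems in terms of the range of the
weights. In the other direction, approximate equilibria can fail to exist for a
factor of $\Omega(\sqrt d/\log d)$~\cite{CGGPW}.

Caragiannis and Fanelli~\cite{CF} reached the factor $d$ and proved
$\PoS_{d+\delta}\le(d+1)/(d+\delta)$ for $\delta\in[0,1]$. Giannakopoulos and
Po\c{c}as~\cite{GP} gave the only other proof we know, within a framework for
general latencies. The central step is the same in both
(\cite[Lemma~3]{CF} and \cite[Section~4.1]{GP}). One expands the increment of
the potential and the player's cost by the binomial theorem, aligns the two sums
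through the identity $\frac1{k+1}\binom{k+1}{t}=\frac1{k+1-t}\binom kt$, and
finds the largest and smallest ratio of corresponding coefficients.

\bigskip
\noindent{\bf Our contribution.}
We replace this computation by a symmetry argument. Split the increase in social
cost caused by a player who joins a resource of degree $k$ into three parts: the
weighted cost she would pay there alone, the harm $A$ that the other users do to
her, and the harm $B$ that she does to them. She feels the first two parts but
not the third. Lemma~\ref{lem:recip} shows in one line that $B\le kA$. That line
does not depend on which side is the single player, so it also gives $A\le kB$.
Hence $A+B$ lies between $(k+1)A/k$ and $(k+1)A$. The ratio of these two bounds
is $k$, and this is the approximation factor. We have not seen this two-way
comparison in earlier work.

The remaining ingredients are known. The potentials are those of~\cite{CF}.
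Lemma~\ref{lem:tool} is a standard criterion, with versions in
\cite{CGGS19,CF,GP}. We prove it by deleting the moving player, the classical
way of checking Rosenthal's potential, which avoids separating the resources she
leaves, keeps and joins. The passage to the price of stability is the usual
potential argument, as in~\cite{CF}.

We recover the main theorem of~\cite{CF} (Theorem~\ref{thm:main}), its two
corollaries, and the bound on the price of stability (Theorem~\ref{thm:pos}).
One clause has to be corrected. Theorem~2(b) of~\cite{CF} claims the factor
$\max\{\gamma^*,d\}$ for a whole family of potentials $\Phi_\gamma$, and a
three-player game shows that this fails for some $\gamma$. We give the best
possible factor for each $\gamma$, and show that the claimed factor holds for
all $\gamma$ after a rescaling. None of the consequences drawn in~\cite{CF} is
affected. Finally, since nothing is expanded, the proof also applies to
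latencies that are not polynomials (Theorem~\ref{thm:general}).

\bigskip
\noindent{\bf Roadmap.} Section~\ref{sec:approx} treats problem~(I),
Section~\ref{sec:pos} treats problem~(II), and Section~\ref{sec:concl} lists
what remains open.

\section{Approximate potential functions}\label{sec:approx}

This section proves Theorem~\ref{thm:main} from two lemmas. The first reduces
the problem to a single resource, and the second is the inequality announced
above. After the proof we discuss the correction and derive two corollaries.

\begin{lemma}\label{lem:tool}
Let $\Gamma(\bs)=\sum_{e}\Gamma_e(L_e(\bs))$ and $0<\lambda\le\upsilon$. Suppose
that
\[
\frac{w_i\ell_e(P)}{\Gamma_e(P)-\Gamma_e(P\setminus\{i\})}\in[\lambda,\upsilon]
\]
for every resource $e$, every set of the form $P=L_e(\bs)$ and every $i\in P$.
Then $\Gamma$ is a $(\upsilon/\lambda)$-approximate potential.
\end{lemma}

\begin{proof}
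Let $M_i(\bs)=\Gamma(\bs)-\sum_e\Gamma_e(L_e(\bs)\setminus\{i\})$ be the drop in
$\Gamma$ when player $i$ is deleted. Summing the hypothesis over $e\in\bs(i)$
gives $w_ic_i(\bs)/\upsilon\le M_i(\bs)\le w_ic_i(\bs)/\lambda$. What remains
after the deletion does not depend on her strategy. So, if she moves from $\bs$
to $\bs'$,
\[
\Gamma(\bs')-\Gamma(\bs)=M_i(\bs')-M_i(\bs)
\le w_i\bigl(c_i(\bs')/\lambda-c_i(\bs)/\upsilon\bigr),
\]
which is negative for a $(\upsilon/\lambda)$-improvement move.
\end{proof}

On a resource with latency $t^k$, the arrival of a load $y$ raises the weighted
cost of a load $x$ by
\[
D(x,y)=x\bigl((x+y)^k-x^k\bigr).
\]
We call this the \emph{harm} that $y$ does to $x$.

\begin{lemma}\label{lem:recip}
For $k\ge1$ and $x,y\ge0$, we have $D(x,y)\le k\,D(y,x)$.
\end{lemma}

\begin{proof}
Put $z=x+y$. The mean value theorem gives $z^k-x^k\le kyz^{k-1}$, so
\[
D(x,y)\le kxyz^{k-1}=ky\,(z^k-yz^{k-1})\le ky\,(z^k-y^k)=k\,D(y,x).\qedhere
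\]
\end{proof}

The potentials interpolate between the social cost and the cost that the players
would pay if each were alone.

\framedtext{\begin{definition}[\cite{CF}]\label{def:pot}
Let $\gamma=(\gamma_e)_{e\in E}$ with $1\le\gamma_e\le k_e+1$. Put
$\theta_e=\gamma_e/(k_e+1)$ and
\[
\Psi_e(P)=\theta_e\,w(P)^{k_e+1}+(1-\theta_e)\sum_{j\in P}w_j^{k_e+1},
\qquad
\Phi_\gamma(\bs)=\sum_{e\in E}a_e\Psi_e(L_e(\bs)).
\]
We write $\gamma^*=\max_e\gamma_e$, and $\one$ for the vector with all
$\gamma_e=1$.
\end{definition}}

\begin{theorem}\label{thm:main}
For $\gamma$ as in Definition~\ref{def:pot}, let
\[
r_e(x)=\frac{(1+x)^{k_e}}
{\theta_e\bigl((1+x)^{k_e+1}-x^{k_e+1}\bigr)+1-\theta_e},
\qquad
\rho_\gamma=\max_{e\in E}\,\sup_{x\ge0}\,r_e(x).
\]
\begin{itemize}
\item[(a)] $\Phi_\one$ is a $\rho_\one$-approximate potential, and
$\rho_\one\le d$.
\item[(b)] $\Phi_\gamma$ is a $\gamma^*\rho_\gamma$-approximate potential. This
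factor is at most $\max\{\gamma^*,d\}$ if all $\gamma_e$ are equal, and also if
$\gamma_e\ge k_e$ for all $e$.
\item[(c)] For every $\gamma$, the rescaled function
$\sum_e(a_e/\gamma_e)\Psi_e(L_e(\bs))$ is a $\max\{\gamma^*,d\}$-approximate
potential.
\end{itemize}
\end{theorem}

\begin{proof}
Fix a resource $e$, write $k=k_e$, and let $i\in P\subseteq N$. Measuring
weights in units of $w_i$, we see that
\begin{equation}\label{eq:ratio}
\frac{w_i\ell_e(P)}{a_e\bigl(\Psi_e(P)-\Psi_e(P\setminus\{i\})\bigr)}=r_e(x),
\qquad\text{where } x=\frac{w(P\setminus\{i\})}{w_i}.
\end{equation}
For any $x\ge0$, let $A=D(1,x)$ and $B=D(x,1)$ be the harm that the player
receives and the harm she does. Then $(1+x)^k=1+A$ and
$(1+x)^{k+1}-x^{k+1}=1+A+B$. Lemma~\ref{lem:recip}, used in both directions,
gives $A/k\le B\le kA$, that is,
\begin{equation}\label{eq:key}
\frac Ak\le\frac{A+B}{k+1}\le A.
\end{equation}
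As $A\ge0$ and $\gamma_e\ge1$, it follows that
\begin{equation}\label{eq:range}
r_e(x)=\frac{1+A}{1+\gamma_e\frac{A+B}{k+1}}
\in\Bigl[\frac1{\gamma_e},\,\max\Bigl\{1,\frac{k}{\gamma_e}\Bigr\}\Bigr].
\end{equation}
Thus Lemma~\ref{lem:tool} applies to $\Phi_\gamma$ with $\lambda=1/\gamma^*$ and
$\upsilon=\rho_\gamma\le\max\{1,\max_ek_e/\gamma_e\}$. This proves (b), of which
(a) is the case $\gamma=\one$. Rescaling multiplies \eqref{eq:ratio} by
$\gamma_e$, so (c) follows with $\lambda=1$ and $\upsilon=\max\{\gamma^*,d\}$.
\end{proof}

Part (a) is Theorem~2(a) of~\cite{CF}. If $d\ge2$, part (b) yields infinitely
many $d$-approximate potentials: give all $\gamma_e$ a common value in $[1,2]$.
The idea of normalizing each resource separately, used in (c), comes from
\cite[Lemma~1]{GP}.

Theorem~2(b) of~\cite{CF} asserts the factor $\max\{\gamma^*,d\}$ for
$\Phi_\gamma$ with no further condition on $\gamma$. The difficulty is that
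Lemma~\ref{lem:tool} needs one interval $[\lambda,\upsilon]$ for all resources,
whereas the interval in \eqref{eq:range} varies with $e$. For a counterexample,
take two resources $e,f$ with
\[
k_e=k_f=2,\qquad a_e=20,\quad a_f=1,\qquad \gamma_e=1,\quad\gamma_f=3.
\]
A player of weight $1$ is confined to $e$, and a player of weight $4$ is
confined to $f$. A third player, of weight $1$, moves from $\{e\}$ to $\{f\}$.
Her cost falls from $80$ to $25$, by a factor larger than
$\max\{\gamma^*,d\}=3$. Yet $\Phi_\gamma$ rises from $80+64=144$ to
$20+125=145$.

The same construction shows that $\gamma^*\rho_\gamma$ is the best bound that
depends only on the set of pairs $(k_e,\gamma_e)$. Let
$1\le\alpha<\gamma^*\rho_\gamma$. Since $r_f(y)\to1/\gamma_f$ as $y\to\infty$,
there are $e,f$ and $x,y>0$ with $r_e(x)/r_f(y)>\alpha$; if $e=f$, use two
copies of this resource. Confine players of weights $x$ and $y$ to $e$ and $f$,
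and leave the other resources unused. Choose $a_e,a_f$ so that the costs of a
third player of weight $1$ on $e$ and on $f$ have ratio $r_e(x)/r_f(y)$. Her
move from $\{e\}$ to $\{f\}$ is an $\alpha$-improvement, and by \eqref{eq:ratio}
it leaves $\Phi_\gamma$ unchanged. So part (b) implies the claim of~\cite{CF}
for every set of pairs for which that claim is true.

\begin{corollary}[\cite{CGGS19,CF}]
Every state of minimum social cost is a $(d+1)$-approximate pure Nash
equilibrium.
\end{corollary}

\begin{proof}
If $\gamma_e=k_e+1$ for all $e$, then $\Phi_\gamma=C$. By
Theorem~\ref{thm:main}(b), this is a $(d+1)$-approximate potential.
\end{proof}

\begin{corollary}[\cite{CF}]
In a $\tau$-congested game, $\Phi_\one$ is an $\exp(1/\tau)$-approximate
potential.
\end{corollary}

\begin{proof}
For $P=L_e(\bs)$, only values $x\ge\tau k_e$ occur in \eqref{eq:ratio}. By
\eqref{eq:range} and the inequality
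$(1+x)^{k_e+1}-x^{k_e+1}\ge(k_e+1)x^{k_e}$, they satisfy
$1\le r_e(x)\le(1+1/x)^{k_e}\le\exp(1/\tau)$. Apply Lemma~\ref{lem:tool}.
\end{proof}

\section{Approximate price of stability}\label{sec:pos}

For problem~(II) we choose, as in~\cite{CF}, a potential that stays close to the
social cost.

\begin{lemma}\label{lem:close}
Let $\alpha\in[d,d+1]$ and $\gamma_e=\min\{k_e+1,\alpha\}$ for all $e$. Then
$\Phi_\gamma$ is an $\alpha$-approximate potential, and
$\frac{\alpha}{d+1}\,C\le\Phi_\gamma\le C$.
\end{lemma}

\begin{proof}
We have $\gamma_e\ge k_e$ and $\gamma^*=\alpha$, so Theorem~\ref{thm:main}(b)
gives the first claim. The second follows from
$\frac{\alpha}{d+1}\le\theta_e\le1$ and
$0\le\sum_{j\in P}w_j^{k_e+1}\le w(P)^{k_e+1}$.
\end{proof}

\begin{theorem}[\cite{CF}]\label{thm:pos}
For all $\delta\in[0,1]$, we have $\PoS_{d+\delta}\le\frac{d+1}{d+\delta}$.
\end{theorem}

\begin{proof}
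Use Lemma~\ref{lem:close} with $\alpha=d+\delta$. Start at a state $\bo$ of
minimum social cost and make $\alpha$-improvement moves, in any order, until an
$\alpha$-approximate equilibrium $\be$ is reached. Then
$\frac{\alpha}{d+1}C(\be)\le\Phi_\gamma(\be)\le\Phi_\gamma(\bo)\le C(\bo)$.
\end{proof}

This completes the proof of the results of~\cite{CF}. We end with an extension
that the argument gives at little extra cost. It covers polynomials of degree at
most $d$ with non-negative coefficients (constant terms included), real
exponents in $[1,d]$, and functions such as $\max\{t,t^d\}$.

\begin{theorem}\label{thm:general}
Let $d\ge1$ be real. Suppose that $\ell_e(P)=f_e(w(P))$, where
$f_e\colon[0,\infty)\to[0,\infty)$ is non-decreasing and positive for $t>0$.
Suppose also that, for $g_e(t)=f_e(t)-f_e(0)$, the ratio $g_e(t)/t$ is
non-decreasing and $g_e(t)/t^d$ is non-increasing on $t>0$. For
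$\alpha\in[d,d+1]$ and $\theta=\alpha/(d+1)$, the function
\[
\Gamma(\bs)=\theta\sum_{i\in N}w_ic_i(\bs)
+(1-\theta)\sum_{i\in N}\sum_{e\in\bs(i)}w_if_e(w_i)
\]
is an $\alpha$-approximate potential, and $\PoS_\alpha\le(d+1)/\alpha$.
\end{theorem}

\begin{proof}
Fix a resource, drop its subscript, and let $D(x,y)=x(f(x+y)-f(x))$. For
$z=x+y>0$, the hypotheses and Bernoulli's inequality give
\[
g(x)\ge(x/z)^dg(z)\ge(1-dy/z)\,g(z),\qquad g(y)\le(y/z)\,g(z).
\]
Hence $D(x,y)\le d\,xy\,g(z)/z\le d\,D(y,x)$.

Let a player of weight $w$ join a load $x$, and put $A=D(w,x)$ and $B=D(x,w)$.
Then \eqref{eq:key} holds with $d$ in place of $k$. Her weighted cost on the
resource is $wf(w)+A$, and the resource's share of $\Gamma$ grows by
$wf(w)+\alpha\frac{A+B}{d+1}$. Since $\alpha\ge d$, the ratio of these two
quantities lies in $[1/\alpha,1]$, so Lemma~\ref{lem:tool} applies. Finally,
$\theta C\le\Gamma\le C$ because each $f_e$ is non-decreasing, and we conclude
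as in Theorem~\ref{thm:pos}.
\end{proof}

\section{Conclusion}\label{sec:concl}

In our proof, the factor $d$ measures how unequal the harm between two groups on
one resource can be. For linear latencies the two harms coincide, which recovers
the known potential for that case. In general $B/A$ tends to $k$ for a very
light player and to $1/k$ for a very heavy one, so Lemma~\ref{lem:recip} cannot
be improved. Our argument therefore does not narrow the gap between $d$ and the
lower bound $\Omega(\sqrt d/\log d)$ of~\cite{CGGPW}. Can one do better by
treating light and heavy players differently? We also leave open the question
of~\cite{CF} whether the bound of Theorem~\ref{thm:pos} is tight for
$\delta<1$.

\begin{thebibliography}{10}

\bibitem{CF}
I.~Caragiannis and A.~Fanelli.
On approximate pure Nash equilibria in weighted congestion games with polynomial
latencies.
\emph{Journal of Computer and System Sciences}, 117:40--48, 2021. Preliminary
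version in ICALP 2019. Statements and numbering refer to arXiv:1902.07173.

\bibitem{CFGS15}
I.~Caragiannis, A.~Fanelli, N.~Gravin, and A.~Skopalik.
Approximate pure Nash equilibria in weighted congestion games: existence,
efficient computation, and structure.
\emph{ACM Transactions on Economics and Computation}, 3(1), 2015.

\bibitem{CR09}
H.-L.~Chen and T.~Roughgarden.
Network design with weighted players.
\emph{Theory of Computing Systems}, 45(2):302--324, 2009.

\bibitem{CGGPW}
G.~Christodoulou, M.~Gairing, Y.~Giannakopoulos, D.~Po\c{c}as, and C.~Waldmann.
Existence and complexity of approximate equilibria in weighted congestion games.
In \emph{ICALP}, 2020. Full version: arXiv:2002.07466.

\bibitem{CGGS19}
G.~Christodoulou, M.~Gairing, Y.~Giannakopoulos, and P.~G.~Spirakis.
The price of stability of weighted congestion games.
\emph{SIAM Journal on Computing}, 48(5):1544--1582, 2019.

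\bibitem{FKS05}
D.~Fotakis, S.~Kontogiannis, and P.~Spirakis.
Selfish unsplittable flows.
\emph{Theoretical Computer Science}, 348(2--3):226--239, 2005.

\bibitem{GP}
Y.~Giannakopoulos and D.~Po\c{c}as.
A unifying approximate potential for weighted congestion games.
In \emph{SAGT}, 2020. Numbering refers to the full version, arXiv:2005.10101.

\bibitem{GMV05}
M.~Goemans, V.~Mirrokni, and A.~Vetta.
Sink equilibria and convergence.
In \emph{FOCS}, 2005.

\bibitem{HKS14}
C.~Hansknecht, M.~Klimm, and A.~Skopalik.
Approximate pure Nash equilibria in weighted congestion games.
In \emph{APPROX/RANDOM}, 2014.

\bibitem{R73}
R.~W.~Rosenthal.
A class of games possessing pure-strategy Nash equilibria.
\emph{International Journal of Game Theory}, 2:65--67, 1973.

\end{thebibliography}

\end{document}
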